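# The exact smoothness of the boundary geometry of hyperbolic convex cores

Claude

*Autonomous unpublished manuscript*

Consider an oriented complete hyperbolic 3–manifold $M=\mathbb H^3/\Gamma$, where $\Gamma$ is non-elementary, with limit set $\Lambda$ and non-empty domain of discontinuity $\Omega$. The boundary $\partial C_M$ of its convex core carries a hyperbolic metric $\mu(M)$ and a bending measured lamination $\beta(M)$ [EpM]. If $C_M$ is 2–dimensional, $\partial C_M$ stands for its two sides, glued along their edge.

When $\Gamma$ is finitely generated, Keen and Series [KeS] showed that these data vary continuously. Bonahon [Bon] then proved that $\mu$ is $C^1$ on the space $\mathcal{QD}(M)$ of quasi-isometric deformations, that $\beta$ has one-sided tangent maps, and that $\mu$ can fail to be twice differentiable. We remove the finiteness hypothesis, and we determine the optimal modulus of continuity of the differential of $\mu$, including its dependence on the topology.

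Let $\mathcal B(\Gamma)$ be the open unit ball of $\Gamma$–invariant Beltrami coefficients on the sphere. For $\nu\in\mathcal B(\Gamma)$, the quasiconformal map $f^\nu$ conjugates $\Gamma$ to the group of a manifold $M_\nu$. The space $\mathcal{QD}(M)$ is a complex Banach manifold, and $\nu\mapsto M_\nu$ is a holomorphic map onto it with local holomorphic sections; see [McS][GaL]. We can therefore measure smoothness in the variable $\nu$.

Two numbers enter the statements.

* $\sigma(M)\in[0,\infty]$ is the infimum of the Poincaré lengths of the non-contractible loops of $\Omega$. It is positive exactly when $\Lambda$ is uniformly perfect, and infinite when $\partial C_M$ is incompressible.
* $\chi(M)\in[1,\infty]$ is the supremum of $\operatorname{area}(S)/2\pi$ over the components $S$ of $\partial C_M$.

If $\sigma(M)>0$, the nearest point retractions and $f^\nu$ provide a quasiconformal marking $\partial C_M\to\partial C_{M_\nu}$ (see §2). This defines a map $\mu:\mathcal{QD}(M)\to\mathcal T(\partial C_M)$ to the possibly infinite-dimensional Teichmüller space. Let $\mu_M(\nu)$ be the image of $\mu(M_\nu)$ under the Bers embedding based at $\mu(M)$. It lies in a Banach space of holomorphic quadratic differentials, with the hyperbolic sup norm. Put
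$$\omega_\chi(s)=s\log\bigl(2+\min\{1/s,\chi\}\bigr).$$

**Theorem 1.** *For every $\sigma>0$ there is a constant $C$ with the following property. If $\sigma(M)\ge\sigma$, then $\mu:\mathcal{QD}(M)\to\mathcal T(\partial C_M)$ is continuously Fréchet differentiable, whether or not $\Gamma$ is finitely generated. Moreover, for $\|\nu\|,\|\nu'\|\le\frac12$,*
$$\|d\mu_M(\nu)\|\le C,\qquad \|d\mu_M(\nu)-d\mu_M(\nu')\|\le C\,\omega_{\chi(M)}\bigl(\|\nu-\nu'\|\bigr).$$

Thus $d\mu$ always has modulus of continuity $s\log(1/s)$. If $\Gamma$ is finitely generated, the Ahlfors finiteness theorem gives $\sigma(M)>0$ and $\chi(M)<\infty$. Then $\mu$ is $C^{1,1}$, and the Lipschitz constant of its differential is logarithmic in the Euler characteristic. For incompressible boundary, $C$ is a universal constant, valid on the whole deformation space. We have not tried to optimize its dependence on $\sigma$.

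For convex cocompact $M$, Dular and Schlenker [DuS] recently proved that $\mu$ is a homeomorphism, and a $C^1$ diffeomorphism off the Fuchsian locus; their regularity statement comes from [Bon]. By Theorem 1, this diffeomorphism and its inverse are locally $C^{1,1}$. In infinite type, the induced metric was studied for quasicircles in [BDMS], but we know of no earlier differentiability theorem.

The space of measured laminations has corners, so $\beta$ has to be read in suitable coordinates. For $\lambda\in[-1,1]$, let $\mu^\lambda(M)$ be obtained from $\mu(M)$ by the earthquake along $\lambda\beta(M)$. By the earthquake theorem [Thu], the pair $(\mu,\mu^1)$ determines $(\mu,\beta)$. For closed surfaces, changes of variables of this kind are known to turn tangentiable maps into $C^1$ maps [KrS][ScS].

**Theorem 2.** *Theorem 1 also holds for each of the maps $\mu^\lambda$, $\lambda\in[-1,1]$.*

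The modulus in Theorem 1 is attained at every small scale and in every large genus.

**Theorem 3.** *There are constants $c,s_0,g_0>0$ such that, for every integer $g\ge g_0$ and for $g=\infty$, some quasi-Fuchsian manifold $M$ of genus $g$ satisfies*
$$\sup_{\|\nu\|\le s}\|d\mu_M(\nu)-d\mu_M(0)\|\ge c\,\omega_{\chi(M)}(s)\qquad\text{for all }s\le s_0.$$
*In particular, for $g=\infty$ the map $\mu$ is not $C^{1,1}$.*

Theorem 1 also covers every manifold for which $\mu$ takes values in Teichmüller space.

**Theorem 4.** *If $\sigma(M)=0$, there are arbitrarily small $\nu\in\mathcal B(\Gamma)$ for which the natural homotopy class of maps $\partial C_M\to\partial C_{M_\nu}$ contains no quasiconformal homeomorphism.*

Uniform perfectness plays a similar role in the comparison of a domain with the boundary of the convex hull of its complement [MaM][BrC].

The argument of [Bon] splits a variation into a real part (shearing) and an imaginary part (bending), and then applies a finite-dimensional inverse function theorem. We keep the splitting but make it local. Near each point of $\Omega$ we replace $\Lambda$ by a finite subset, as in [BrC]. The first variation of the metric is then a weighted sum of the velocities of the vertices. The main step, Lemma 7, bounds the variation of the weights independently of the number of vertices. In §4 we apply it to each dyadic scale of the velocity field. Each scale contributes a bounded amount, and an area count shows that only about $\log\chi$ scales matter. The local estimates are assembled in §5. Theorems 3 and 4 are proved in §§6–7.

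## §1. Second differences

Throughout, the constants $c$, $C$, and those in $O(\ )$ and $\asymp$, depend at most on $\sigma$. We fix $\chi$ and write $\omega=\omega_\chi$. This function is increasing, and satisfies $\omega(s)\ge s\log2$, $\omega(2s)\le2\omega(s)$ and $\sum_{n\ge0}\omega(2^{-n}s)=O(\omega(s))$.

Call a triple $(x_{-s},x_0,x_s)$ in a normed space *regular* if
$$x_0=O(1),\qquad x_{\pm s}-x_0=O(s),\qquad x_s+x_{-s}-2x_0=O(s\,\omega(s)).$$
By Taylor's formula, maps of bounded $C^2$ norm preserve regularity.

**Lemma 5.** *Let $f$ map the unit ball of a Banach space to a Banach space. Suppose that $(f(x-h),f(x),f(x+h))$ is regular, with $s=\|h\|$, whenever $\|x\|\le\frac34$ and $\|h\|\le c$. Then $f$ is Fréchet differentiable on $\{\|x\|\le\frac12\}$, where $df=O(1)$ and $df(x)-df(y)=O(\omega(\|x-y\|))$.*

*Proof.* For small $h$, consecutive terms of the sequence $2^n(f(x+2^{-n}h)-f(x))$ differ by $O(\|h\|\omega(2^{-n}\|h\|))$. So the sequence has a limit $L_x(h)=O(\|h\|)$ for every $h$, and for small $h$
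$$f(x+h)=f(x)+L_x(h)+O\bigl(\|h\|\,\omega(\|h\|)\bigr).\tag1$$
The second differences centered at $x+2^{-n-1}(h+k)$ show that $L_x(h)+L_x(k)=L_x(h+k)$. Being additive and bounded, $L_x$ is real linear, so $L_x=df(x)$.

If $\|h\|=\|x-y\|$ is small, compute $f(y+h)-f(y)$ from (1) at $y$ and from (1) at $x$. Comparing the results gives the last estimate. For larger $\|x-y\|$, it follows from $df=O(1)$. ∎

## §2. Convex hulls and frames

We first recall Thurston's stratification; see [KuP][BrC]. Let $\Lambda$ be any closed subset of the sphere with at least three points, and let $\Omega$ be its complement. Among the round discs of $\Omega$ containing $z$, a unique one $D(z)$ has least Poincaré density at $z$. When $z=\infty$, it is the complement of the smallest closed disc containing $\Lambda$. In particular, $D(z)$ depends continuously on $z$ and on $\Lambda$, for the Hausdorff topology.

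The disc $D(z)$ is characterized by the fact that $z$ lies in the hyperbolic convex hull of $\partial D(z)\cap\Lambda$ in $D(z)$. These hulls, the *strata*, partition $\Omega$. The least density $e^{u(z)}$ defines the *Thurston metric*. The plane bounded by $\partial D(z)$ supports the convex hull of $\Lambda$ at $r(z)$, where $r$ is the nearest point retraction.

Let $G=\mathrm{PSL}_2(\mathbb C)$, viewed as a matrix group through its adjoint representation. Let $G_0$ be the stabilizer of the unit disc $\mathbb D$, and let $\mathfrak g,\mathfrak g_0$ be the Lie algebras. Fix $\lambda\in[-1,1]$; for Theorem 1 alone, take $\lambda=0$. Put $\mathfrak m=(i+\lambda)\mathfrak g_0$. The splitting $\mathfrak g=\mathfrak g_0\oplus\mathfrak m$ is $G_0$–invariant, and $\mathrm{pr}$ denotes the projection to $\mathfrak g_0$.

A *frame* is a locally Lipschitz $G$–valued map $F$ such that
$$F(z)(\mathbb D)=D(z),\qquad F^{-1}dF\in\mathfrak m .$$
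It is defined on a disc in $\Omega$, or on the universal covering $\widetilde\Omega$ of a component of $\Omega$. It is unique up to right multiplication by a constant of $G_0$. If closed sets converge, a uniform limit of equi-Lipschitz frames is a frame for the limiting set, since the differentials converge weakly. To a frame we associate the map
$$\kappa(z)=F(z)^{-1}(z)\in\mathbb D .$$

Frames exist, and are the quakebend cocycles of [EpM, Chapter 3], in the Lipschitz form used in [BeB]. Indeed, identify $\mathbb D$ with the plane above it. Let $f:\mathbb D\to\mathbb H^3$ be the pleated plane covering the relevant component of the convex hull boundary, and lift $r$ to $\tilde r:\widetilde\Omega\to\mathbb D$. Let $F(z)$ send $\mathbb D$ to $D(z)$ and agree with $f$ on the $\tilde r$–image of the stratum of $z$. The basic estimate on bending cocycles says that, locally, $F(z)^{-1}F(z')$ is within $O(|z-z'|^2)$ of a rotation of angle $O(|z-z'|)$ about a geodesic of $\mathbb D$. So $F$ is a frame for $\lambda=0$, and $\kappa=\tilde r$.

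For general $\lambda$, a frame is given by $F\mathcal E^{-1}$, where $\mathcal E^{-1}d\mathcal E=i\lambda F^{-1}dF$. Here $\mathcal E:\widetilde\Omega\to G_0$ is the cocycle of the earthquake along $\lambda\beta$, which fixes our sign convention. Thus $\kappa$ becomes $\tilde r$ followed by this earthquake, interpolated over the weighted leaves.

Now let $\Lambda$ be the limit set of $M$, with $\sigma(M)\ge\sigma$. We use two facts from [BrC]; the second is Theorem 1.5 there. With constants depending only on $\sigma$:

* the Thurston and Poincaré metrics of $\Omega$ are bi-Lipschitz equivalent;
* the map $\tilde r:\widetilde\Omega\to\mathbb D$ is a quasi-isometry.

The bending across a path is at most its Thurston length, so $\beta$ has mass $O(1)$ on unit segments. Earthquakes with such measures are uniform quasi-isometries [Thu][GHL]. Hence $\kappa$ is a uniform quasi-isometry for every $\lambda$.

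A $K$–quasiconformal deformation changes $\sigma(M)$ by a factor of at most $K$, and lifts to a quasi-isometry of universal coverings. So the map $\kappa$ of $M_\nu$ can be viewed as an equivariant quasi-isometry $\widetilde\Omega\to\mathbb D$. Its boundary values, composed with the inverse of those of $\tilde r$, define $\mu^\lambda(M_\nu)\in\mathcal T(\partial C_M)$.

Finally, suppose that $\Lambda$ is finite. The 2–dimensional strata are ideal polygons, which we cut into triangles. Adjacent triangles are separated by a *lune* of angle in $[0,\pi]$, with tips $a,b\in\Lambda$. The lune is foliated by circular arcs from $a$ to $b$, its *leaves*. We parametrize the leaves by the argument $\theta$ of their tangent at $a$. On a leaf, $D(z)$ is a smooth function of $(a,b,\theta)$. A frame is constant on triangles and on leaves, and across a lune
$$\partial_\theta F\,F^{-1}=(i+\lambda)H_{ab},\tag2$$
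where $H_{ab}\in\mathfrak g$ is the vector field vanishing at $a$ and $b$ with derivative $1$ at $a$. The function $u$ is $C^{1,1}$, and has the same 1–jet at $z$ as the logarithm of the density of $D(z)$. It satisfies $4u_{z\bar z}=e^{2u}$ on triangles and $u_{z\bar z}=0$ on lunes.

## §3. Moving ideal polyhedra

In this section $\Lambda$ is finite and $D(0)=\mathbb D$. No constant will depend on the number of points of $\Lambda$.

Let $f_t$, $|t|<1$, be a holomorphic motion of the sphere fixing $0,1,\infty$, with $f_0=\mathrm{id}$. We take $t$ real with $|t|\le\tau$, and write $a=a(t)$ for the moving points of $\Lambda_t=f_t(\Lambda)$. By compactness of normalized quasiconformal maps and Cauchy's estimate, the points which enter $\{|z|\le3\}$ have $\dot a,\ddot a=O(1)$.

Set $U_j=\{|z|<j\rho\}$, and fix a smooth probability density $\psi$ supported in $U_{1/2}$. The small constants $\delta,\rho,\tau$ are chosen in this order, and $\tau$ may be decreased later.

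The combinatorics of the strata is governed by the signs of finitely many real analytic functions of $t$. We can therefore keep the triangulation fixed between consecutive members of a finite set of *exceptional* times. For a family of frames $F_t$, put $V=\mathrm{pr}(F^{-1}\dot F)$.

**Lemma 6.** *There are frames $F_t$ for $\Lambda_t$ on $U_3$, Lipschitz in $(t,z)$, with $F_0(0)=1$ and $\int\psi V=0$ at non-exceptional times. They have the following properties.*

(a) *$|F_t-1|\le\delta$, $dF_t=O(1)$ and $V=O(1)$.*

(b) *If $\Xi(t,z,F)$ has $C^2$ norm $O(1)$ and vanishes for $z\notin U_1$, then $t\mapsto\int\Xi(t,z,F_t(z))$ has Lipschitz constant $O(1)$.*

*Proof.* Between exceptional times, choose the frame of one triangle analytically in $t$ and propagate it by (2). These frames extend to the ends of the interval, where we match them by constants of $G_0$. The result is continuous and piecewise smooth. Replacing $F_t$ by $F_tA(t)$ changes $V$ to $\mathrm{Ad}_{A^{-1}}(V+\dot AA^{-1})$, so an ordinary differential equation for $A$ achieves $\int\psi V=0$.

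Since $F^{-1}dF\in\mathfrak m$, we may compute $V$ while letting $z$ move with $t$. Hence $V$ is constant on triangles and continuous across their sides, and on a lune we may differentiate at fixed $\theta$. Doing so, write $F^{-1}\partial_tF=V+W$ and $F^{-1}\partial_\theta F=R$, with $W,R\in\mathfrak m$. The component $W$ is determined by the velocity of the disc $F(\mathbb D)$. It is therefore real linear in $(\dot a,\dot b)$, with coefficients smooth in $(F,a,b)$. Projecting the identity $\partial_\theta(V+W)-\partial_tR+[R,V+W]=0$ to $\mathfrak g_0$ gives
$$\partial_\theta V=-\mathrm{pr}[R,W].\tag3$$

At points of $U_3$ where $|F-1|\le\delta$, the leaves have almost antipodal ends near the unit circle. There, $|d\theta|$, $|dF|$ and $|dV|$ are bounded by a constant $C_0$ independent of $\rho$. If $9C_0\rho<\delta/2$, it follows that $|F_0-1|\le3C_0\rho$ on $U_3$.

Consider an interval of time around $0$ on which $|F_t-1|\le\delta$ throughout $U_3$. On this interval $V=O(1)$, because $dV=O(1)$ and $\int\psi V=0$. Also $\dot u=O(1)$, because the disc $D_t(z)$ misses $\Lambda_{t'}$ once its radius is decreased by $C|t-t'|$.

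The discs containing $z$ are smoothly parametrized by the 1–jet at $z$ of their logarithmic density. So, at fixed $z$, the $\mathfrak m$–component of $F^{-1}\dot F$ is linear in $(\dot u,\nabla\dot u)$, with coefficients smooth in $(z,F)$. Differentiate the integral in (b), and integrate the term in $\nabla\dot u$ by parts, using $|dF|\le C_0$. This proves (b) on our interval.

Taking $\Xi=\psi F$, we obtain $|F_t-1|\le9C_0\rho+C|t|$. If $\tau$ is small, this is less than $\delta$, so the interval extends to all of $[-\tau,\tau]$. ∎

Let $\eta_t$ be smooth 1–forms supported in $U_1$, whose derivatives of each order in $(t,z)$ are $O(1)$. We will see in §5 that the variation of the metric is controlled by
$$\Phi(t)=\int\eta_t\wedge dV .$$
Use (3), integrate first along the leaves, and collect the coefficient of each velocity. This gives
$$\Phi(t)=\sum_am_t(a)\,\dot a,\qquad m_t(a)=\sum_b\int K(t,F,a,b)\,d\theta ,\tag4$$
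where the last sum runs over the lunes with tips $a$ and $b$. The kernel $K$ takes values in $\mathrm{Hom}_{\mathbb R}(\mathbb C,\mathfrak g_0)$. It is smooth with bounded derivatives, and it vanishes unless the geodesic $ab$ of $F(\mathbb D)$ meets the support of $\eta_t$.

A leaf meeting $U_2$ has length at least $\rho$ in $U_3$. By the coarea formula, these leaves have total $d\theta$–measure $O(1)$. Hence
$$\sum_a|m_t(a)|=O(1).\tag5$$
For given $a,b$, the values of $\theta$ whose disc misses $\Lambda_t$ form an intersection of finitely many continuously moving half-circles. Therefore $m_t(a)$ is continuous, even at exceptional times, where we define $\Phi$ by (4).

Write $\|\ \|_j$ for the $C^j$ norm on functions $\mathbb C\to\mathbb C$.

**Lemma 7.** *At each non-exceptional time there is a real bilinear map $Q(v,\phi)$, depending only on the values of $v$ and $\phi$ on $\Lambda_t\cap\{|z|\le\frac32\}$, such that*
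$$\sum_a\dot m_t(a)\,\phi(a)=Q(\dot a,\phi)+O(\|\phi\|_0).$$
*It satisfies*
$$|Q(v,\phi)|\le C\min\bigl\{\|v\|_0\|\phi\|_2,\ \|v\|_2\|\phi\|_0\bigr\},\tag6$$
$$|Q(v,\phi)|\le C\|v\|_{\mathcal H}\|\phi\|_{\mathcal H}.\tag7$$
*Here $\|\phi\|_{\mathcal H}=\|\phi\|_0+\bigl(\int|\nabla\phi|^2d\mathcal H\bigr)^{1/2}$, for a measure $\mathcal H$ on $\{|z|\le\frac32\}$ which gives mass $O(\varepsilon)$ to every disc of radius $\varepsilon$.*

*Proof.* Differentiate $m_t(a)$ in (4). At fixed $\theta$, the derivatives of $F,a,b$ are $O(1)$, so differentiation under the integral contributes $O(\|\phi\|_0)$.

The rest comes from the limits of integration. If a triangle $T$ has vertices $a,b,e$, its two sides at $a$ have the same value of $\theta$, namely $\arg\frac{(b-a)(e-a)}{e-b}$ up to a constant. Put $v[a,b]=\frac{v(a)-v(b)}{a-b}$, and write $K(a,b)$ for $K(t,F_T,a,b)$. We find $Q=\sum_Tq_T$ where, for the appropriate cyclic order,
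$$q_T(v,\phi)=\sum_{\rm cyclic}\operatorname{Im}\bigl(v[a,b]+v[a,e]-v[b,e]\bigr)\,\bigl(K(a,b)-K(a,e)\bigr)\phi(a).$$

*The triangles form a chain.* Each triangle or lune meets $U_j$ in a connected set. This follows from convexity, in the disc of the triangle or after sending the tips of the lune to $0$ and $\infty$. No triangle has three sides meeting $U_2$, because three points cannot be pairwise almost antipodal. So the triangles meeting $U_2$ are linearly ordered, and all but the first and the last have two sides meeting $U_2$.

If $T$ has only one side meeting $U_2$ and $q_T\neq0$, that side meets $U_1$. The vertices of $T$ are then at mutual distances at least $c\rho$, and $q_T=O(\|v\|_0\|\phi\|_0)$. We discard these triangles, of which there are at most two.

Label the successive sides $a_jb_j$ so that consecutive ones share either their $a$–end or their $b$–end. By (2), the points $x_j=F^{-1}(a_j)$ and $y_j=F^{-1}(b_j)$ of the unit circle do not change across a lune. The geodesics $x_jy_j$ of $\mathbb D$ are disjoint, occur in order, and pass close to $0$. So $x_j$ and $y_j$ move monotonically, each within a short arc. Since $F$ is close to the identity, the polygonal lines through the $a_j$ and through the $b_j$ are 1–Lipschitz graphs. We take for $\mathcal H$ the length measure on these two lines.

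*The contribution of one triangle.* By symmetry, it suffices to treat the triangles whose two sides meeting $U_2$ are $ab$ and $a'b$. Call a sequence indexed by these triangles *tame* if its supremum and its total variation are $O(1)$. The sequence $F_T$ is tame, because the total angle of the intervening lunes is $O(1)$. So are the preimages $x,x',y$ of $a,a',b$ under $F_T$, and therefore so are smooth functions of $(F_T,x,x',y)$.

Let $w$ be the length of the arc $xx'$, so that $\sum w=O(1)$. Divided differences of smooth functions are smooth. Hence the following sequences are tame:
$$\frac{a'-a}{w},\qquad\frac{w}{a'-a},\qquad\frac{K(a',b)-K(a,b)}{w},\qquad\frac{K(b,a')-K(b,a)}{w}.$$
Write $\Delta\phi=\phi(a')-\phi(a)$, and similarly $\Delta v$. Put $p=\operatorname{Im}v[a,a']$ and $p_\pm=\operatorname{Im}(v[a,b]\pm v[a',b])$. As $K(a,a')=K(a',a)=0$,
$$\begin{aligned}\pm q_T={}&-p\,K(a',b)\,\Delta\phi-p\,\bigl(K(a',b)-K(a,b)\bigr)\phi(a)\\&+p_-\bigl(K(a,b)\phi(a)+K(a',b)\phi(a')\bigr)+(p_+-p)\bigl(K(b,a')-K(b,a)\bigr)\phi(b).\end{aligned}$$
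In addition,
$$v[a,b]-v[a',b]=-\frac{\Delta v}{a'-b}+\frac{a'-a}{a'-b}\,v[a,b].$$
Thus $q_T$ is a sum of boundedly many terms of the three types
$$L(\Delta v,\Delta\phi)/w,\qquad L(\Delta v,\phi(e)),\qquad w\,L(v(e),\phi(e')),$$
where $L$ is a tame sequence of real bilinear maps and $e,e'\in\{a,a',b\}$.

*Summation.* The vertex $a'$ of one of our triangles is the vertex $a$ of the next. By Abel summation, pairing $\Delta v$ with any sequence therefore gives at most $C\|v\|_0$ times the supremum plus the variation of that sequence. For the sequence
$$\frac{\Delta\phi}{w}=\int_0^1d\phi_{a+\xi(a'-a)}\Bigl(\frac{a'-a}{w}\Bigr)\,d\xi ,$$
the supremum and the variation are $O(\|\phi\|_2)$. So the terms of the first type add up to $O(\|v\|_0\|\phi\|_2)$, and symmetrically to $O(\|v\|_2\|\phi\|_0)$.

The terms of the second type add up to $O(\|v\|_0\|\phi\|_1)$ by Abel summation, and to $O(\|v\|_1\|\phi\|_0)$ directly. Those of the third type add up to $O(\|v\|_0\|\phi\|_0)$. This proves (6).

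Finally, $|\Delta\phi|^2/w\le C\int_{[a,a']}|\nabla\phi|^2d\mathcal H$, and likewise for $v$. So (7) follows from the Cauchy–Schwarz inequality. ∎

## §4. Proof that $\Phi$ has modulus of continuity $\omega$ in the limit

We return to the limit set $\Lambda$ of $M$, with $\sigma(M)\ge\sigma$ and $\chi(M)=\chi$. Assume that $D(0)=\mathbb D$, and that the normalized motion $f_t$ conjugates $\Gamma$ to Kleinian groups. Let $\Lambda^n\subset\Lambda$ be finite sets converging to $\Lambda$, for which the disc at $0$ is still $\mathbb D$. Let $\Phi^n$ be the corresponding functions, for a fixed family $\eta_t$.

**Proposition 8.** *For $|s|\le\tau$, we have $\limsup_{n\to\infty}|\Phi^n(s)-\Phi^n(0)|=O(\omega(|s|))$.*

Let $\ell$ be the minimum of $1$ and of the injectivity radius of $\Omega/\Gamma$ at the image of $0$. For $\Lambda_t$, consider the geodesics which meet $\overline U_1$ and are either 1–dimensional strata or sides of 2–dimensional strata. Let $E_t$ be the set of their end points.

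**Lemma 9.** *Fix $t$ and $0<\varepsilon\le1$.*

(a) *The sum of the $|m^n_t(a)|$, over the points $a$ at distance at least $\varepsilon$ from $E_t$, tends to $0$ as $n\to\infty$.*

(b) *If $\chi<\infty$, then $E_t$ is covered by $N$ discs of radius $\varepsilon$, with $N\varepsilon=O\bigl((\varepsilon\chi/\ell)^{1/2}\bigr)$.*

*Proof.* (a) Suppose not. Along a subsequence, the $d\theta$–measures on the leaves concerned have a non-zero weak limit. A point of its support is a geodesic $ab$ of a disc missing $\Lambda_t$, with $a,b\in\Lambda_t$ and $a\notin E_t$, which passes through some $z\in\overline U_1$. It must lie in the interior of a 2–dimensional stratum.

In any fixed small disc around $z$, the lunes of $\Lambda^n_t$ then have area bounded below. But $e^{2u^n}-4u^n_{z\bar z}$ equals $e^{2u^n}$ on lunes and $0$ elsewhere. Since $u^n\to u$ locally uniformly, it tends to $0$ as a distribution inside that stratum. This is a contradiction.

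(b) Let $\mathcal L\subset\mathbb D$ be the pleating locus of the pleated plane at time $t$, and let $o=\tilde r(0)$. The geodesics defining $E_t$ correspond to leaves of $\mathcal L$ meeting the hyperbolic ball $B(o,1)$. Among these leaves, choose a maximal family whose members are $2\varepsilon$ apart within $B(o,2)$, and let $N'$ be its size.

Two disjoint geodesics which come $2\varepsilon$–close in $B(o,2)$ are $O(\varepsilon)$–close throughout this ball. The pleated map is 1–Lipschitz and sends them to geodesics, whose end points are therefore $O(\varepsilon)$–close. So we can take $N=O(N')$. It remains to bound the area of the $\varepsilon$–neighborhood of $\mathcal L$ in $B(o,3)$, which is at least $cN'\varepsilon$.

The projection of $B(o,3)$ to the convex core boundary has multiplicity $O(1/\ell)$. Indeed, by the equivariant quasi-isometry of §2, a covering transformation moving $o$ by at most $6$ moves the base point of $\widetilde\Omega$ by $O(1)$. By the thick-thin decomposition, there are $O(1/\ell)$ such transformations.

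Enlarge $\mathcal L$ to an invariant maximal lamination. It has area zero, and its complement consists of the lifts of at most $2\chi$ ideal triangles [CEG]. Define the *width* of a triangle at a point as the distance to the second nearest side. The points of width at most $w\le1$ have area $O(w)$ in one triangle, hence area $O(w\chi/\ell)$ in $B(o,3)$.

A triangle of width at least $w$ somewhere in $B(o,3)$ covers an area at least $cw$ of $B(o,4)$. So there are $O(1/w)$ such triangles, and each contributes $O(\varepsilon)$. The total is $O(w\chi/\ell+\varepsilon/w)$, and we take $w=(\varepsilon\ell/\chi)^{1/2}$. ∎

Let $v$ be the initial velocity $\dot f_0$, multiplied by a fixed cut-off function equal to $1$ on $\{|z|\le3\}$. Then $v$ and $\bar\partial v$ are $O(1)$. Let $v_{\le k}$ be the convolution of $v$ with a radial mollifier at scale $2^{-k}$. Put $v_0=v_{\le0}$ and $v_k=v_{\le k}-v_{\le k-1}$.

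We have $v=\frac1{\pi z}*\bar\partial v$, and mollification changes the kernel $1/z$ only for $|z|\le2^{-k}$. Taking $L^1$ norms of kernels gives
$$\|v-v_{\le k}\|_0=O(2^{-k}),\qquad\|v_k\|_j=O(2^{k(j-1)})\quad(j=0,1,2),\qquad\bar\partial v_{\le k}=O(1).\tag8$$
In particular, $\|v_{\le k}\|_1=O(k+1)$ and $\|v_{\le k}\|_2=O(2^k)$.

Lemma 9(b) says nothing about scales larger than $\ell$. At those scales we use the equivariance of the motion.

**Lemma 10.** *There is a polynomial $X$ of degree at most $2$ and of norm $\asymp1$ such that*
$$|\nabla v_{\le k}(x)|\le C\log\bigl(2+1/|X(x)|\bigr)\qquad\text{whenever } 2^{-k}\ge\ell \text{ and } |x|\le2 .$$

*Proof.* If $\ell\ge c$, then $k=O(1)$ and $X=1$ will do. Otherwise, a short loop of $\Omega/\Gamma$ gives an element $\gamma\in\Gamma$ which moves the points of $U_1$ by $O(\ell)$. This holds for the Poincaré metric, and hence for the Euclidean metric. The element $\gamma$ is non-trivial because $2\ell<\sigma$. Thus $\gamma=\exp Y$, for a quadratic vector field $Y$ with $0<|Y|=O(\ell)$. Choose an integer $N$ such that $X=NY$ has norm comparable to a small fixed constant.

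For complex $t$ in a small fixed disc, $f_t$ is uniformly close to the identity. So, for $1\le m\le N$, all the elements $f_t\gamma^mf_t^{-1}$ are close to $1$. They equal $\exp(mY_t)$, with $Y_t$ holomorphic in $t$ and $NY_t$ small. Consequently
$$f_t(\gamma^mx)-f_t(x)=\frac mN\cdot NY_t(f_t(x))\cdot e_m(t),$$
where $e_m(t)$ is holomorphic and close to $1$.

If $X(x)\ne0$, the function $t\mapsto NY_t(f_t(x))$ is holomorphic, bounded and nowhere zero. By Harnack's inequality, its logarithmic derivative at $0$ is $O(\log(2+1/|X(x)|))$. The logarithmic derivative of the left side is $v[x,\gamma^mx]$, which therefore obeys the same bound.

If $\ell\le2^{-k}\le|X(x)|$, choose $m$ with $|\gamma^mx-x|\asymp2^{-k}$. By (8), $v[x,\gamma^mx]=\partial v_{\le k}(x)+O(1)$, and the estimate follows. If $2^{-k}>|X(x)|$, it follows from $\|v_{\le k}\|_1=O(k+1)$. ∎

*Proof of Proposition 8.* We may assume that $s>0$. Define $J$ by $2^{-J}\le s<2^{1-J}$, and put $k_0=\min\{J,\lfloor\log_2(1/\ell)\rfloor\}$. For $0\le t\le s$, set
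$$h_t=\mathrm{id}-t\,v_{\le J}.$$
By (8), $h_t$ is a 2–bi-Lipschitz diffeomorphism whose second derivatives are $O(1)$. For the points $a$ occurring in (4), $\dot a(t)=v(a(0))+O(s)$. It follows that
$$\tfrac d{dt}h_t(a(t))=O(sJ),\qquad\text{and then}\qquad\dot a(t)=v_{\le J}\bigl(h_t(a(t))\bigr)+O(s).\tag9$$

Let $E=E_0\cup h_s(E_s)$. Choose cut-off functions $\xi_k$, equal to $1$ within distance $2^{-k}$ of $E$ and to $0$ beyond distance $3\cdot2^{-k}$, with $\|\xi_k\|_j=O(2^{kj})$. Define
$$\phi=v_{\le k_0}+\sum_{k_0<k\le J}\xi_kv_k,\qquad\Sigma^n(t)=\sum_am^n_t(a)\,\phi\bigl(h_t(a(t))\bigr).$$
The function $\phi$ agrees with $v_{\le J}$ near $E$. By (5), (9) and Lemma 9(a),
$$\limsup_n|\Phi^n(t)-\Sigma^n(t)|=O(s)\qquad\text{for } t=0 \text{ and } t=s.$$
Since $\Sigma^n$ is continuous, it suffices to prove that, at non-exceptional times,
$$\dot\Sigma^n=O\bigl(\min\{J,\log(2+\chi)\}\bigr).$$

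Write $Q'(x,y)=Q(x\circ h_t,y\circ h_t)$. This form still satisfies (6) and (7), with $\mathcal H$ replaced by its image under $h_t$. We have $\|\phi\|_0=O(1)$, $\|\phi\|_1=O(J)$ and $\|\phi\|_2=O(2^J)$. So Lemma 7, (5) and (9) give
$$\dot\Sigma^n=Q'(v_{\le J},\phi)+O(1+sJ^2+s2^J)=Q'(v_{\le J},\phi)+O(1).$$
We split the main term as
$$Q'(v_{\le k_0},v_{\le k_0})+Q'(v_{\le J}-v_{\le k_0},v_{\le k_0})+\sum_{k_0<k\le J}\ \sum_{j\le J}Q'(v_j,\xi_kv_k).$$

The first term is $O(1)$ by (7) and Lemma 10. Indeed, the growth bound on $\mathcal H$ makes the integral of $\log^2(2+1/|X|)$ uniformly bounded. The second term is $O(2^{-k_0}2^{k_0})=O(1)$ by (6).

Each term of the double sum is $O(2^{-|j-k|})$ by (6). Put $\varepsilon_k=\min\{1,\chi2^{k_0-k}\}$. By Lemma 9(b), the support of $\xi_k$ has $\mathcal H$–mass $O(\varepsilon_k^{1/2})$, so the same term is $O(\varepsilon_k^{1/4})$ by (7). Taking the geometric mean of the two bounds, the double sum is at most
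$$C\sum_{k_0<k\le J}\varepsilon_k^{1/8}\sum_j2^{-|j-k|/2}=O\bigl(\min\{J,\log(2+\chi)\}\bigr).\qquad∎$$

## §5. Proof of Theorems 1 and 2

Let $f_t$, $|t|<1$, be any holomorphic motion of the sphere conjugating $\Gamma$ to Kleinian groups, and fix $0<s\le\tau$. Let $\widetilde\Omega$ be the universal covering of a component of $\Omega$, and let $Z\subset\widetilde\Omega$ be countable and dense. As in §2, we have uniform quasi-isometries $\kappa_t:\widetilde\Omega\to\mathbb D$, each defined up to composition with an element of $G_0$.

**Proposition 11.** *For $p\in Z$ and $t\in\{-s,0,s\}$, one can choose a representative $\kappa^p_t$ of $\kappa_t$ with the following properties. The point $\kappa^p_t(p)$ is within distance $1$ of $0$. The elements $A_{pq}(t)\in G_0$ defined by $\kappa^p_t=A_{pq}(t)\kappa^q_t$ form a regular triple whenever $p$ and $q$ are at distance $O(1)$.*

*Proof.* Choose increasing finite sets $\Lambda^n\subset\Lambda$ with dense union. We arrange that, for each $p\in Z$, they eventually contain two or three points of $\partial D(p)$ whose hull contains the projection of $p$. The disc at $p$ is then eventually $D(p)$.

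Let $g_p\in G$ send $\mathbb D$ to $D(p)$ and $0$ to the projection of $p$. Let $g_p(t)\in G$ agree with $f_tg_p$ at $0,1,\infty$. For large $n$, Lemma 6 applies to the set $g_p^{-1}\Lambda^n$ and to the normalized motion $g_p(t)^{-1}f_tg_p$. It provides frames $F^{p,n}_t$ on $U_3$.

Pass to a diagonal subsequence along which these frames converge, for all $p\in Z$ and $t\in\{-s,0,s\}$. Transported by $g_p(t)$, each limit is a frame for $\Lambda_t$ near $p$, and it extends to the universal covering. Let $\kappa^p_t$ be the associated map. Lemma 6(a) gives the first property.

Since $A_{pq}A_{qq'}=A_{pq'}$, we may assume that $p$ and $q$ are closer than a small constant. Then $g(t)=g_p(t)^{-1}g_q(t)$ is close to a rotation of $\mathbb D$ for $|t|\le\tau$. It is holomorphic and bounded for $|t|\le\frac12$, so it has bounded derivatives. The density $\psi_t=g(t)_*\psi$ is supported in $U_{3/4}$. By the Poincaré lemma with compact supports, $\psi_t-\psi=d\eta_t$ with $\eta_t$ as in §3.

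By uniqueness of frames, on $U_1$,
$$F^{q,n}_t(z)=g(t)^{-1}F^{p,n}_t(g(t)z)\,A^n(t),$$
where $A^n(t)\in G_0$ is bounded and converges to $A_{pq}(t)$ for $t\in\{-s,0,s\}$. Differentiate this identity, project to $\mathfrak g_0$, and use the condition $\int\psi V=0$ for both frames. With $F=F_t^{p,n}$, we obtain
$$\dot A^n(A^n)^{-1}=-\int(\psi_t-\psi)V+\int\psi_t\,\mathrm{pr}\bigl(\mathrm{Ad}_{F^{-1}}(\dot gg^{-1})\bigr).$$
By Stokes's formula, the first integral is $\Phi^n(t)$, which is $O(1)$ by (5). The second is bounded, and uniformly Lipschitz by Lemma 6(b). Hence $\dot A^n=O(1)$, and
$$|A^n(s)+A^n(-s)-2A^n(0)|\le C\int_0^s\bigl(|\Phi^n(t)-\Phi^n(-t)|+t\bigr)\,dt .$$
By Proposition 8 and Fatou's lemma, the upper limit of the right side is $O(s\,\omega(s))$. ∎

We now patch these local normalizations together. Fix arbitrary representatives $\kappa_t=A_p(t)\kappa_t^p$. The isometry $I_p(t)=A_p(t)A_p(0)^{-1}$ sends $\kappa_0(p)$ to within distance $2$ of $\kappa_t(p)$.

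Choose $Z'\subset Z$ such that the points $\kappa_0(q)$, $q\in Z'$, are 1–separated and $C$–dense in $\mathbb D$. Choose a smooth partition of unity $(\xi_q)$ with bounded derivatives, subordinate to the balls of radius $2C$ around these points. Define $\Theta_t(y)$ as the barycenter of the points $I_q(t)y$ with weights $\xi_q(y)$. That is, take the weighted sum in the hyperboloid model and rescale it.

On a ball of bounded radius around $0$, the map $A_p(t)^{-1}\Theta_tA_p(0)$ is a barycenter of boundedly many isometries $A_{pq}(t)A_{pq}(0)^{-1}$. Since $\kappa_0$ is a quasi-isometry, the points $q$ involved are at distance $O(1)$ from $p$. By Proposition 11, these maps form a regular triple for the $C^1$ norm, whose middle term is the identity.

For $s\le c$, it follows that $\Theta_{\pm s}$ is locally 2–bi-Lipschitz. It is therefore a covering of $\mathbb D$, hence a diffeomorphism. It also follows that the Beltrami coefficients of $\Theta_{-s}$, $\Theta_0=\mathrm{id}$ and $\Theta_s$ form a regular triple in $L^\infty(\mathbb D)$. Finally, $\Theta_t\circ\kappa_0$ stays at bounded distance from $\kappa_t$, so the two maps have the same boundary values.

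Let the quasiconformal map $\Theta$ of $\mathbb D$ represent $\mu^\lambda$ at time $0$ on this component, with respect to any base point of Teichmüller space. Then $\Theta_t\circ\Theta$ has the boundary values which represent $\mu^\lambda$ at time $t$. The Bers image depends only on boundary values, so it does not matter that $\Theta_t$ is not equivariant.

The Bers image of $\Theta_t\circ\Theta$ is a holomorphic function of the Beltrami coefficient of $\Theta_t$, bounded by a universal constant on the unit ball of $L^\infty(\mathbb D)$. By Cauchy's estimates, the three Bers images form a regular triple. The constants are the same for all components.

To conclude, let $\|\nu\|\le\frac34$ and $\|\dot\nu\|=\frac14$. Then $\sigma(M_\nu)\ge\sigma/7$ and $\chi(M_\nu)=\chi(M)$. Apply the above to $M_\nu$ and to the motion $f^{\nu+t\dot\nu}\circ(f^\nu)^{-1}$, with the Bers embedding based at $\mu(M)$. This verifies the hypothesis of Lemma 5, which gives the estimates of Theorems 1 and 2. Changing the base point $M$ gives continuous differentiability on all of $\mathcal{QD}(M)$. ∎

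## §6. The modulus $\omega_\chi$ cannot be improved

We now prove Theorem 3. The example in [Bon, §6] bends a rectangular torus, following [PaS]. We use large cyclic coverings of such tori, and let the weights oscillate at many frequencies at once.

Let $N\ge4$ be a power of $2$. Consider the one-holed torus with boundary length $1$ in which two simple closed geodesics, of lengths $1/N$ and $L$, meet once at a right angle. Then $\sinh\frac1{2N}\sinh\frac L2=\cosh\frac14$, so that $e^{L/2}\asymp N$. Let $S_N$ be the $N$–fold cyclic covering in which the first geodesic lifts to a single geodesic $\alpha$ of length $1$, and the second to $N$ geodesics $c_1,\dots,c_N$. These cross $\alpha$ orthogonally, at intervals of $1/N$. Lifting the standard collars, the $c_j$ have disjoint collars of width $\asymp1/N$, and $\alpha$ has a collar of half-width $L/2+O(1)$.

Build a hyperbolic surface $S$ of genus $g$, closed if $g<\infty$, by gluing compact pieces along geodesics of length $1$. Include one copy of $S_N$ for every power of two with $4\le N\le g/2$. The surface is complete, and its holonomy $\rho_0$ is of the first kind.

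Let $\beta$ give weight $\varepsilon/N$ to every $c_j$ in every $S_N$. Because of the collars, $\beta$ has mass $O(\varepsilon)$ on unit segments, and this persists under twisting along the $c_j$. Write $\mathcal Q_z$ for the quakebend along these curves with complex weights $z$, so that $\mathcal Q_z\mathcal Q_{z'}=\mathcal Q_{z+z'}$.

**Lemma 12.** *Let $\varepsilon$ be a sufficiently small universal constant. If $\rho$ is a $(1+\varepsilon)$–quasiconformal deformation of $\rho_0$ and $|z|\le2\beta$, there is a $\mathcal Q_z\rho$–equivariant quasi-isometric embedding $\widetilde S\to\mathbb H^3$.*

*Proof.* Fix $R$. For small $\varepsilon$, the Douady–Earle extension of the conjugacy gives a $\rho$–equivariant map $\widetilde S\to\mathbb H^3$ which, on each ball of radius $R$, is within $\frac12$ of an isometric embedding. Composing with the quakebend cocycle changes it on such a ball by at most $C_R\varepsilon$, up to an isometry. The new map is therefore within $1$ of an isometric embedding on each such ball. If $R$ is a large universal constant, the local-to-global principle for quasi-geodesics applies. ∎

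Along a holomorphic disc of such pairs $(\rho,z)$, the attracting fixed points move holomorphically and injectively. By the equivariant extension of holomorphic motions [EKK], we obtain a holomorphic curve of quasiconformal deformations. In particular, $\mathcal Q_{i\beta}\rho_0$ is the holonomy of a quasi-Fuchsian manifold. This is our manifold $M$.

Fix one of the pieces $S_N$, with $N$ large. Give its curves $c_j$ the signed weights
$$b_j=\frac1N\sum_nn\cos\frac{2\pi nj}N,$$
where $n$ runs over the powers of $2$ with $1\le n\le N/4$. Note that $|b_j|\le\frac12$.

**Lemma 13.** *The infinitesimal twist of $S$ along $b$ has Teichmüller norm $O(1)$.*

*Proof.* Let $q$ be an integrable holomorphic quadratic differential on $S$. Parametrize $c_j$ by arc length $y\in[-\frac L2,\frac L2]$, with $c_j(0)\in\alpha$ and with consistent orientations, and put $q_j(y)=q(\dot c_j,\dot c_j)$. The pairing of $q$ with the twist is a universal multiple of $\int\sum_jb_jq_j(y)\,dy$ [Wol].

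The points $c_j(y)$ are spaced by $N^{-1}\cosh y=O(1)$ along an equidistant curve of $\alpha$. Let $q_j^*(y)$ be the integral of $|q|$ over the ball of $\widetilde S$, of a suitable fixed radius $R$, centered at a lift of $c_j(y)$. Cauchy's estimates give
$$|q_j|\le Cq_j^*,\qquad|q_{j+1}-2q_j+q_{j-1}|\le Ce^{2|y|}N^{-2}q_j^* .$$
Also $\sum_jq_j^*(y)\le CNe^{-|y|}I(y)$, where $I(y)$ is the integral of $|q|$ over the band $|y'-y|\le R$ of the annular covering associated to $\alpha$.

The sequence $\cos(2\pi nj/N)$ is an eigenvector of the second difference operator, with eigenvalue of size $\asymp n^2/N^2$. We can estimate each frequency directly, or after summing by parts twice. This gives
$$\Bigl|\sum_jb_jq_j(y)\Bigr|\le C\sum_n\min\{ne^{-|y|},\,e^{|y|}/n\}\,I(y)\le C\,I(y).$$

The lifts of $\alpha$ have disjoint neighborhoods of half-width $L/2-O(1)$. So only $O(1)$ of them come within $L/2+R$ of a given point. Hence $\int I(y)\,dy\le C\int_S|q|$. ∎

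**Lemma 14.** *Let $l(x)$ be the length of $\alpha$ after the twist with weights $xb$. If $N$ is large and $|x|\le N^{-2}$, then $l(x)-l(0)\ge cx^2\log N$.*

*Proof.* The following computation is a special case of Wolpert's second derivative formula [Wol]. We have
$$2\cosh\frac{l(x)}2=\operatorname{tr}\prod_{j=1}^N\begin{pmatrix}e^{1/2N}&0\\0&e^{-1/2N}\end{pmatrix}\exp\begin{pmatrix}0&xb_j/2\\xb_j/2&0\end{pmatrix}.$$
Terms of odd order in $x$ have trace zero, so this equals
$$2\cosh\frac12+\frac{x^2}4\sum_{j,k}b_jb_k\cosh\Bigl(\frac12-\frac{|j-k|}N\Bigr)+O(x^4N^4).$$
Expanding the kernel in a Fourier series, the double sum becomes
$$\sum_{m\in\mathbb Z}\frac{2\sinh\frac12}{1+4\pi^2m^2}\,\Bigl|\sum_jb_je^{2\pi imj/N}\Bigr|^2 .$$
When $m$ is one of our frequencies $n$, the inner sum equals $n/2$. The double sum is therefore at least $c\log N$, while $x^4N^4\le x^2$. ∎

*Proof of Theorem 3.* For $|\zeta|<\varepsilon/N$, let $M(\zeta)\in\mathcal{QD}(M)$ have holonomy $\mathcal Q_{i\beta+\zeta b}\rho_0$. It is obtained by twisting $S$ along $(\operatorname{Re}\zeta)b$ and then bending along the positive measure $\beta+(\operatorname{Im}\zeta)b$. A plane bent along a positive measure with sufficiently small mass on unit segments is a boundary component of the convex hull of a quasicircle [EMM, §4]. So the length of $\alpha$ on this side of the convex core of $M(\zeta)$ is $l(\operatorname{Re}\zeta)$.

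The Bers embedding of $\mathcal{QD}(M)$, followed by the linear Ahlfors–Weill map, gives a holomorphic function $\nu(\zeta)$ with $\nu(0)=0$ and $\|\nu(\zeta)\|\le3$. We have $M(\zeta)=M_{\nu(\zeta)}$ as soon as $\|\nu(\zeta)\|<1$.

We claim that $\nu'(0)=O(1)$. By Lemma 13, the curve $\mathcal Q_{\zeta b}\rho_0$ is tangent at $0$ to a holomorphic family $\rho_\zeta$ of $(1+\varepsilon)$–quasiconformal deformations, defined for $|\zeta|<c$. By Lemma 12, $\mathcal Q_{i\beta}\rho_\zeta$ defines a holomorphic disc of radius $c$ in $\mathcal{QD}(M)$, whose holonomies agree with those of $M(\zeta)$ to first order. The two curves therefore give the same velocity to the fixed points, hence to the whole limit set. By Bers's approximation theorem [GaL], they have the same tangent vector. The claim now follows from Cauchy's estimate on the larger disc.

Consequently, for $|\zeta|\le N^{-2}$,
$$\|\nu(\zeta)\|\le C|\zeta|+CN^2|\zeta|^2\le C_1|\zeta|,$$
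where we take $C_1\ge1$.

Let $\varpi(s)$ be the supremum in Theorem 3, and let $\Upsilon(\nu)$ be the length of $\alpha$ for $\mu(M_\nu)$. Near the base point, the length of $\alpha$ has bounded $C^2$ norm in Bers coordinates, because it extends to the complex length, which is holomorphic and bounded on a neighborhood of fixed size. Hence
$$|\Upsilon(\nu)-\Upsilon(0)-d\Upsilon(0)\nu|\le Cs\,(\varpi(s)+s)\qquad\text{for }\|\nu\|\le s.$$
Let $s\le N^{-2}$, put $\nu=\nu(\zeta)$, and average over the circle $|\zeta|=s/C_1$. The linear term has mean zero, since $\nu(\zeta)$ is holomorphic. By Lemma 14, the mean of $\Upsilon(\nu(\zeta))-\Upsilon(0)=l(\operatorname{Re}\zeta)-l(0)$ is at least $cs^2\log N$. Therefore
$$\varpi(s)\ge cs\log N-Cs .$$
Take for $N$ the largest power of $2$ not exceeding $\min\{g/2,s^{-1/2}\}$. Since $\chi(M)=2g-2$, the theorem follows when $g_0$ is large and $s_0$ is small. ∎

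## §7. The map $\mu$ is not defined when $\sigma(M)=0$

We need the following estimate; see [Can][BrC] for related ones.

**Lemma 15.** *Let $\alpha$ be a simple closed geodesic of $\Omega$ of small length $l$. The corresponding closed geodesic $\hat\alpha$ of the convex hull boundary has length $\hat l\asymp e^{-\pi^2/l}$, with universal constants.*

*Proof.* The collar of $\alpha$ has modulus $\pi/l-O(1)$, and no annulus homotopic to $\alpha$ has modulus larger than $\pi/l$. Send a point of $\Lambda$ on each side of $\alpha$ to $0$ and to $\infty$. By Teichmüller's modulus theorem, after rescaling, $\alpha$ is homotopic to the core of an annulus $\{1/R<|z|<R\}\subset\Omega$ whose two boundary circles meet $\Lambda$, and $\log R=\pi^2/l+O(1)$.

The unit hemisphere cuts the convex hull in a convex set of diameter $O(1/R)$, whose boundary is homotopic to $\hat\alpha$. So $\hat l=O(1/R)$.

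Conversely, take $a,b\in\Lambda$ with $|a|=1/R$ and $|b|=R$. When pushed slightly off the convex hull, $\hat\alpha$ links each of the geodesics $0\infty$, $a\infty$ and $0b$. So its own convex hull, which has diameter at most $\hat l/2$, meets all three. If it meets the first at height $h$, then
$$\sinh(\hat l/2)\ge\max\{1/(Rh),\,h/R\}\ge1/R.\qquad∎$$

*Proof of Theorem 4.* Since $\Lambda$ is perfect, $\Omega$ has no cusps. So it contains simple closed geodesics $\alpha_n$ with small, distinct lengths $l_n\to0$. Their stabilizers in $\Gamma$ are finite, hence trivial. Their collars and all the translates of these collars are therefore disjoint.

Given $K>1$, let $\nu$ be the invariant coefficient which stretches each of these flat cylinders by the factor $K$, and which vanishes elsewhere. Its norm is $(K-1)/(K+1)$. The new lengths satisfy $\pi/l_n'\ge K\pi/l_n-O(K)$, so Lemma 15 shows that $\hat l_n'/\hat l_n\to0$.

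A quasiconformal homeomorphism changes the lengths of closed geodesics by a bounded factor. Hence there is none in the natural homotopy class of maps $\partial C_M\to\partial C_{M_\nu}$. ∎
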